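\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cac}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
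\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\LARGE\bf Transversal flows on\\[2mm] pseudoconvex CR-manifolds}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact strictly pseudoconvex CR-manifold with a transversal CR-holomorphic vector field is Sasakian. Consequently it has a transversal circle action and lies in a unique algebraic cone. We consider connected pseudoconvex CR-manifolds which are strictly pseudoconvex at just one point, so that no invariant metric is given. We show that the flow of every transversal CR-holomorphic vector field is dense in a compact torus. The manifold is then a circle bundle in the dual of a big line bundle on a Moishezon orbifold, and its cone is determined by the CR-structure. We also determine which compact pseudoconvex CR-manifolds with a transversal CR-holomorphic vector field embed into an algebraic cone. The main tool is a Morse inequality for flows which are not known to preserve a metric. Examples show that neither assumption on the Levi form can be omitted.
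\end{abstract}

{\small\noindent{\bf Keywords:} CR-manifold, Sasakian manifold, pseudoconvexity, algebraic cone, Morse inequalities, Moishezon orbifold.}

\tableofcontents

\section{Introduction}

\subsection{Transversal vector fields and algebraic cones}

This paper is about compact CR-manifolds with a transversal symmetry. All CR-manifolds are smooth, abstract, of hypersurface type and of dimension $2n+1\geq 3$. A vector field is {\bf CR-holomorphic} if its flow preserves the CR-structure, and {\bf transversal} if it is nowhere tangent to the CR-distribution $H$.

Ornea and Verbitsky \cite[Theorems 1.2, 1.3]{OV1} treated the strictly pseudoconvex case. They proved that a transversal CR-holomorphic vector field exists if and only if there is a transversal CR-holomorphic circle action, and if and only if there is a compatible Sasakian metric. The manifold then has an essentially unique embedding into an algebraic cone.

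In that case the vector field is Killing for the metric built from the Levi form, so its flow has compact closure. If the Levi form is only semi-definite, this metric degenerates on a closed set, which may have interior points. Nothing obvious controls the flow there. We show that one strictly pseudoconvex point is nevertheless enough.

\begin{definition}\label{def:cone}
Let $\xi$ be a transversal CR-holomorphic vector field on $M$. {\bf The cone} $\cac(M,\xi)$ is $M\times\R$ with the complex structure $J$ which extends the one on $H$ and satisfies $J\partial_t=\xi$. We identify $M$ with $M\times\{0\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected pseudoconvex CR-manifold which is strictly pseudoconvex at one point at least. The following are equivalent.
\begin{description}
\item[(i)] There is a transversal CR-holomorphic vector field on $M$.
\item[(ii)] There is a transversal CR-holomorphic $S^1$-action on $M$.
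\item[(iii)] $M$ is CR-isomorphic to the bundle of unit vectors in $L^*$, where $L$ is a big Hermitian line bundle with semi-positive curvature on a Moishezon orbifold.
\end{description}
Moreover, the flow of every transversal CR-holomorphic vector field $\xi$ is dense in a compact torus of CR-automorphisms. Up to biholomorphism, the pair $(\cac(M,\xi),M)$ is independent of $\xi$.
\end{theorem}

A big line bundle need not be ample, so this cone need not be an algebraic cone. The next theorem says exactly when it is.

\begin{definition}
A {\bf subvariety} of $(M,\xi)$ is a set $Z\subset M$ such that $Z\times\R$ is an irreducible closed analytic subset of $\cac(M,\xi)$. The case $Z=M$ is allowed. A subvariety is {\bf Levi-degenerate} if $\dim_\C (Z\times\R)\geq2$ and the Levi form is degenerate on $H\cap TZ$ at every regular point of $Z$.
\end{definition}

\begin{theorem}\label{thm:embed}
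Let $M$ be a compact connected CR-manifold with a transversal CR-holomorphic vector field $\xi$. The following are equivalent, with no assumption on the Levi form.
\begin{description}
\item[(i)] $M$ has a CR-embedding into some $\C^N$.
\item[(ii)] $M$ is CR-isomorphic to a real hypersurface in an open algebraic cone, on which the circle action of the cone restricts to a transversal action.
\end{description}
Any two cones as in (ii) are isomorphic as algebraic varieties, by an isomorphism which maps $M$ onto $M$. If $M$ is pseudoconvex, then (i) and (ii) are also equivalent to
\begin{description}
\item[(iii)] $(M,\xi)$ has no Levi-degenerate subvarieties.
\end{description}
\end{theorem}

\begin{corollary}\label{cor:type}
Let $M$ be a compact connected pseudoconvex CR-manifold with a transversal CR-holomorphic vector field. Assume that $M$ contains no germ of a complex curve, as happens when it has finite D'Angelo type. Then $M$ embeds into a unique algebraic cone, where it is a $C^\infty$-limit of Sasakian hypersurfaces.
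\end{corollary}

Theorem \ref{thm:main} is proved in Subsection \ref{sub:unique}. Theorem \ref{thm:embed} and Corollary \ref{cor:type} are proved in Subsection \ref{sub:embed}.

\begin{remark}
The closest earlier results are the following. For strictly pseudoconvex $M$, see also \cite{BGS,MY}. The recent paper \cite{OV2} removes compactness from the Sasakian criterion and gives a direct proof that the cone is unique; it keeps strict pseudoconvexity. Hsiao and Li \cite{HL} extended the Grauert--Riemenschneider criterion of Siu and Demailly \cite{Siu,De} to CR-manifolds with a {\em given} circle action. The implication (ii) $\Rightarrow$ (iii) of Theorem \ref{thm:main} is a consequence of their work. For flows, Herrmann, Hsiao and Li \cite{HHL} obtain a torus action when there is an invariant Riemannian metric, in particular when there is a rigid positive line bundle. Hsiao and Zhu \cite{HZ} prove Morse inequalities for flows, also assuming an invariant metric. In the present paper the invariant metric is a conclusion.
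\end{remark}

\subsection{The Levi form and the closure of the flow}

Let $\theta$ be the 1-form with kernel $H$ and $\theta(\xi)=1$. Denote by $M(q)$ the open set where the Levi form $d\theta|_H$ is non-degenerate with exactly $q$ negative eigenvalues. The existence statements above come from the following theorem, which does not assume pseudoconvexity.

\begin{theorem}\label{thm:torus}
Let $\xi$ be a transversal CR-holomorphic vector field on a compact connected CR-manifold $M$. Assume one of the following.
\begin{description}
\item[(a)] $\displaystyle\int_{M(0)\cup M(1)}\theta\wedge(d\theta)^n>0$.
\item[(b)] There are smooth CR-holomorphic functions $F_0,\dots,F_n$ on $M$ with $dF_0\wedge\dots\wedge dF_n\not\equiv0$.
\end{description}
Then the flow of $\xi$ is dense in a compact torus of CR-automorphisms. In particular, it preserves a Riemannian metric, and $\xi$ is a limit of generators of transversal CR-holomorphic circle actions.
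\end{theorem}

The proof occupies Sections \ref{sec:morse} and \ref{sec:torus}. We first count the CR-holomorphic sections of the canonical bundle which are eigenvectors of the flow. The Kohn Laplacian does not commute with the flow, so equivariant Hodge theory is unavailable. We replace it by Weyl's inequality for a non-self-adjoint operator. The eigenvectors give meromorphic vector fields on the cone, which are candidates for the generators of the torus. We then show that these fields have no poles.

One would like to have Theorem \ref{thm:main} for all pseudoconvex CR-manifolds. A point of strict pseudoconvexity is necessary for (iii), because a big semi-positive line bundle has positive degree. In Section \ref{sec:examples} we show that the weaker conclusions also fail without our assumptions.

\begin{theorem}\label{thm:sharp}
There are compact connected CR-manifolds $M^{2n+1}$ with a transversal CR-holomorphic vector field $\xi$ of each of the following kinds.
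\begin{description}
\item[(i)] For any $n\geq1$: $M$ is pseudoconvex, its Levi form has constant rank $n-1$, and the flow of $\xi$ preserves no Riemannian metric.
\item[(ii)] For any $0\leq r\leq n-2$, and also for $(n,r)=(2,1)$: $M$ is pseudoconvex, its Levi form has constant rank $r$, and $M$ has no transversal CR-holomorphic $S^1$-action.
\item[(iii)] For any $n\geq2$: $M$ has strictly pseudoconvex points, and has no transversal CR-holomorphic $S^1$-action.
\end{description}
\end{theorem}

Thus, for compactness of the closure of the flow, the rank assumption in Theorem \ref{thm:main} is optimal in every dimension. For the existence of {\em some} transversal circle action, it is optimal in dimension 5. In higher dimensions one value of the rank remains, and we have not been able to decide it.

\begin{question}
Let $M^{2n+1}$, $n\geq3$, be compact, connected and pseudoconvex, with Levi form of maximal rank $n-1$. Does the existence of a transversal CR-holomorphic vector field imply that of a transversal CR-holomorphic $S^1$-action?
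\end{question}

\section{CR-manifolds with a transversal vector field}

In Sections 2--5, $M$ is compact and connected, $\xi$ is a transversal CR-holomorphic vector field with flow $\phi_s$, and $Y:=\cac(M,\xi)$. We orient $M$ by $\theta$ and the complex orientation of $H$.

\subsection{The Levi form and the cone}

The flow preserves $\theta$, hence $\xi\rfloor d\theta=0$. Near any point there are {\bf adapted coordinates} $(z,s)\in\C^n\times\R$ and a real function $\rho(z)$ such that
\begin{equation}\label{eq:BRT}
\xi=\partial_s,\qquad \theta=ds+i(\bar\partial\rho-\partial\rho),\qquad d\theta=2i\partial\bar\partial\rho,
\end{equation}
and $T^{0,1}M$ is spanned by $\bar L_j=\partial_{\bar z_j}-i\rho_{\bar z_j}\partial_s$; see \cite{BRT}. One can remove the pluriharmonic terms of order $\leq2$ from $\rho$ by changing $s$.

The functions $z_1,\dots,z_n$ and $w=t-\rho(z)+is$ are holomorphic coordinates on $Y$. The group $\C$ acts holomorphically on $Y$ by
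\[
(a+ib)\cdot(x,t)=(\phi_b(x),t+a),
\]
that is, by translations in $w$. The map $t\mapsto-t$ identifies $\cac(M,\xi)$ with $\cac(M,-\xi)$.

\begin{definition}
A meromorphic function $f$ on $Y$, or on a $\C$-invariant analytic subset of $Y$, is {\bf homogeneous of degree} $\lambda\in\R$ if $f(\zeta\cdot y)=e^{\lambda\zeta}f(y)$ for all $\zeta\in\C$.
\end{definition}

\subsection{Eigenforms}

Let $K=\Lambda^n(T^{1,0}M)^*$, with local frame $dz=dz_1\wedge\dots\wedge dz_n$, and put $E^q=K\otimes\Lambda^q(T^{0,1}M)^*$. The transition functions of $K$ are holomorphic functions of $z$. Hence the operator $\db=\sum_j d\bar z_j\wedge\bar L_j$ is well defined on sections of $E^q$. It has square zero and commutes with $\phi_s^*$.

Fix any Hermitian form $\beta$ on $H$. We do not assume that it is invariant. It defines metrics on the bundles $E^q$, normalized by $|dz_j|=1$ when $\beta=i\sum dz_j\wedge d\bar z_j$, and a volume form $dv=\theta\wedge\beta^n/n!$. For $q=0$ the resulting norm is
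\[
\|u\|^2=\int_M\theta\wedge i^{n^2}u\wedge\bar u .
\]
It does not involve $\beta$. Therefore {\em the flow is unitary on $L^2(E^0)$}. This is the reason for working with $K$ instead of functions. On $L^2(E^1)$ the flow need not be unitary.

We give $\db$ its maximal domain. Its kernel $\cH\subset L^2(E^0)$ is closed and invariant under the flow.

\begin{definition}
An {\bf eigenform of frequency} $\lambda\in\R$ is a non-zero $u\in\cH$ with $\phi_s^*u=e^{i\lambda s}u$ for all $s$.
\end{definition}

In adapted coordinates an eigenform is $h(z)e^{\lambda(-\rho+is)}dz$ with $h$ holomorphic. It is therefore smooth, and defines a holomorphic $(n+1)$-form on $Y$,
\begin{equation}\label{eq:ext}
e^{\lambda t}u\wedge(dt+i\theta)=h(z)e^{\lambda w}dz\wedge dw .
\end{equation}
We use the same letter for this form. A ratio of two eigenforms is a homogeneous meromorphic function on $Y$.

\subsection{Circle actions and algebraic cones}\label{sub:circle}

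Suppose that $\xi$ generates an effective action of $\R/2\pi\Z$. Then $\C^*$ acts on $Y$, and $X=Y/\C^*=M/S^1$ is a compact complex orbifold. The cone $Y$ is the space of non-zero vectors in $L^*$ for an orbifold line bundle $L$ on $X$. The function $e^{2t}$ is a Hermitian metric on $L^*$, with unit circle bundle $M$, and the curvature of $L$ is $d\theta$.

Sections of $L^m$ are the holomorphic functions of degree $m$ on $Y$, or equivalently the CR-holomorphic functions of weight $m$ on $M$. Some power of $L$ is a line bundle on the normal complex space underlying $X$. The words ``ample'' and ``big'' refer to that power.

\begin{definition}
If $L$ is ample, $Y$ is called an {\bf open algebraic cone} \cite{OV1}. It is the complement of the vertex in the affine variety $\Spec\bigoplus_{m\geq0}H^0(X,L^m)$.
\end{definition}

\section{Morse inequalities for a transversal flow}\label{sec:morse}

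\begin{theorem}\label{thm:morse}
The space $\cH$ has an orthonormal basis of eigenforms, with finitely many frequencies in any bounded interval. Let $N(k)$ be the number of frequencies in $[0,k]$, counted with multiplicity, and put $c_n^{-1}=(2\pi)^{n+1}(n+1)!$. Then, as $k\to\infty$,
\[
c_n\int_{M(0)\cup M(1)}\theta\wedge(d\theta)^n-o(1)\ \leq\ \frac{N(k)}{k^{n+1}}\ \leq\ c_n\int_{M(0)}\theta\wedge(d\theta)^n+o(1).
\]
\end{theorem}

The proof uses the heat equation method of Bismut \cite{Bi}. We also smooth along the orbits, as in the theory of transversally elliptic operators \cite{At}. The local density which appears is the one found in \cite{HZ} for an invariant metric.

\subsection{The heat operator averaged along the flow}

Let $\Box=\db\db^*+\db^*\db$ be the self-adjoint Laplacian of the Hilbert complex $(L^2(E^\bullet),\db)$. We use Chernoff's theorem \cite{Ch}: on a complete Riemannian manifold, all powers of a formally symmetric first order operator with bounded symbol are essentially self-adjoint on smooth compactly supported sections. Applied to $\db+\db^*$, it shows that smooth sections form a core for each power of $\Box$.

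Call a real function $f$ {\bf band-limited} if $f(\sigma)=\int g(s)e^{is\sigma}ds$ with $g\in C_c^\infty(\R)$. For such $f$, define a bounded operator on $L^2(E^q)$ by
\[
F_k=\int g(s)\,\phi_{s/k}^*\,ds .
\]
Let $a(x)=(a_1,\dots,a_n)$ be the eigenvalues of $d\theta$ with respect to $\beta$ at $x$, so that $\theta\wedge(d\theta)^n=n!\,a_1\cdots a_n\,dv$. For $b\in\R^n$ and $\tau>0$ put
\[
e_q(\tau,b)=\sum_{|S|=q}\ \prod_{j\in S}\frac{b_j}{e^{\tau b_j}-1}\prod_{j\notin S}\frac{b_j}{1-e^{-\tau b_j}},
\]
where $S\subset\{1,\dots,n\}$ and a factor with $b_j=0$ is read as $1/\tau$. Finally, put
\[
I_q(\tau,f)=(2\pi)^{-n-1}\int_M\int_\R f(\sigma)^2e_q(\tau,\sigma a(x))\,d\sigma\,dv(x).
\]

\begin{proposition}\label{prop:HS}
Let $A_k$ be either $F_k$ or its adjoint. For large $k$, the operator $A_ke^{-\tau\Box/2k}$ on $L^2(E^q)$ is Hilbert--Schmidt, and
\[
\lim_{k\to\infty}k^{-n-1}\big\|A_ke^{-\tau\Box/2k}\big\|^2_{HS}=I_q(\tau,f).
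\]
\end{proposition}

\begin{proof}
Since $f$ is real, $\overline{g(-s)}=g(s)$. Hence in both cases $A_k=\int g(s)c_{s/k}\phi^*_{s/k}\,ds$, where $c_s$ is a smooth family of endomorphisms of $E^q$ with $c_0=\mathrm{Id}$.

\medskip
{\bf Step 1: rescaling.} Fix $x\in M$. Take adapted coordinates centred at $x$ with
\[
\beta_x=i\sum dz_j\wedge d\bar z_j,\qquad \rho=\tfrac12\sum a_j|z_j|^2+O(|z|^3).
\]
These can be chosen with bounds on all derivatives which are uniform in $x$. Put $\epsilon=k^{-1/2}$ and replace $(z,s)$ by $(\epsilon z,\epsilon^2s)$. Trivialize $E^q$ by an orthonormal frame, and multiply by the square root of the volume density. We obtain an operator
\[
U_\epsilon:\ \mathcal L:=L^2(\C^n\times\R,\C^{\operatorname{rk}E^q})\longrightarrow L^2(E^q),
\]
where $\C^n\times\R$ carries $2^n$ times the Lebesgue measure. It is isometric on functions supported in the rescaled chart, and zero on those supported outside. The rescaled charts exhaust $\C^n\times\R$.

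The fields $\epsilon\bar L_j$ converge to $\partial_{\bar z_j}-\frac i2a_jz_j\partial_s$. The operator $\Box/k$ becomes a formally self-adjoint differential operator $\Box_\epsilon$. Its coefficients converge in $C^\infty_{loc}$ to those of the Kohn Laplacian $\Box_0$ of the model $\rho=\frac12\sum a_j|z_j|^2$. The model is left-invariant on a (possibly degenerate) Heisenberg group, so Chernoff's theorem applies to $\Box_0$ as well.

Let $e$ be a vector of the frame. For smooth $u$ we have
\begin{equation}\label{eq:nu}
k^{-(n+1)/2}\langle A_ku(x),e\rangle=(u,U_\epsilon\nu_\epsilon),\qquad \nu_\epsilon=\delta(z)\,\gamma_\epsilon(s).
\end{equation}
Here $\delta$ is the Dirac distribution and $\gamma_\epsilon\to\bar g\,e$ in $C_c^\infty(\R)$.

\medskip
{\bf Step 2: regularity.} We claim that
\begin{equation}\label{eq:dec}
\nu_\epsilon=\sum_{j=0}^{n+1}\Box_\epsilon^j\,b_{j,\epsilon},
\end{equation}
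where the $b_{j,\epsilon}\in\mathcal L$ are supported in a fixed compact set, are bounded uniformly in $x$ and small $\epsilon$, and converge in $\mathcal L$ as $\epsilon\to0$.

The principal symbol of $\Box_\epsilon$ is scalar and non-negative. It vanishes only on covectors annihilating the CR-distribution, to which $\partial_s$ is transversal. So $P_\epsilon=\Box_\epsilon-\partial_s^2$ is elliptic, uniformly on compact sets, including at $\epsilon=0$. Choose properly supported parametrices $G_\epsilon$ of order $-2$, with $P_\epsilon G_\epsilon=1-R_\epsilon$ and $R_\epsilon$ of order $-2$. The usual symbolic construction makes them continuous in $\epsilon$ and bounded in $x$.

Let $\mathcal E^r$ be the space of compactly supported distributions $v$ such that all $\partial_s^lv$, $l\geq0$, lie in the Sobolev space $H^r$. Commutators with $\partial_s$ do not raise the order of a pseudodifferential operator. Hence $G_\epsilon$ and $R_\epsilon$ map $\mathcal E^r$ to $\mathcal E^{r+2}$. The identity
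\[
v=\Box_\epsilon(G_\epsilon v)+(R_\epsilon v-\partial_s^2G_\epsilon v)
\]
writes any $v\in\mathcal E^r$ as $\Box_\epsilon v'+v''$ with $v',v''\in\mathcal E^{r+2}$. Since $\nu_\epsilon\to\nu_0$ in $\mathcal E^{-n-1}$, applying it $n+1$ times gives \eqref{eq:dec}.

Smooth sections are a core for $\Box^{n+1}$. So \eqref{eq:nu} and \eqref{eq:dec} show that $A_k$ maps $\Dom\Box^{n+1}$ to continuous sections. With $h_j(y)=y^je^{-\tau y/2}$, they give for every $u\in L^2(E^q)$
\[
k^{-(n+1)/2}\langle A_ke^{-\tau\Box/2k}u(x),e\rangle=(u,\kappa_{x,e,\epsilon}),\qquad
\kappa_{x,e,\epsilon}=\sum_jh_j(\Box/k)U_\epsilon b_{j,\epsilon}.
\]
The vectors $\kappa_{x,e,\epsilon}$ are uniformly bounded. Therefore our operator is Hilbert--Schmidt, and
\begin{equation}\label{eq:HS}
k^{-n-1}\big\|A_ke^{-\tau\Box/2k}\big\|^2_{HS}=\int_M\sum_e\|\kappa_{x,e,\epsilon}\|^2\,dv(x).
\end{equation}

\medskip
{\bf Step 3: the limit.} We show that for each $h\in C_0(\R)$ and $v\in\mathcal L$,
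\begin{equation}\label{eq:src}
\|h(\Box/k)U_\epsilon v-U_\epsilon h(\Box_0)v\|\longrightarrow0 .
\end{equation}
Take $h(y)=(y\pm i)^{-1}$ and $v=(\Box_0\pm i)\psi$ with $\psi\in C_c^\infty$. For small $\epsilon$ the left side is at most $\|(\Box_0-\Box_\epsilon)\psi\|$, which tends to zero. Such $v$ are dense, by essential self-adjointness. The functions $h$ satisfying \eqref{eq:src} for all $v$ form a closed subalgebra of $C_0(\R)$, so the Stone--Weierstrass theorem proves \eqref{eq:src}.

It follows that $\|\kappa_{x,e,\epsilon}\|$ converges to $\|\sum_j h_j(\Box_0)b_{j,0}\|$. This is the norm of the functional $u\mapsto(e^{-\tau\Box_0/2}u,\nu_0)$ on $\mathcal L$.

The Fourier transform in $s$ turns $\Box_0$ into the family of Laplacians $\Box^{(b)}$, $b=\sigma a$, of the complexes $\sum_j d\bar z_j\wedge(\partial_{\bar z_j}+\frac12b_jz_j)$ on $\C^n$. By Mehler's formula \cite[Section 1.6]{MM}, the pointwise trace of the kernel of $e^{-\tau\Box^{(b)}}$ at $(0,0)$ is $(2\pi)^{-n}e_q(\tau,b)$. Plancherel's theorem now gives
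\[
\sum_e\|\kappa_{x,e,\epsilon}\|^2\longrightarrow(2\pi)^{-n-1}\int_\R f(\sigma)^2e_q(\tau,\sigma a(x))\,d\sigma .
\]
Dominated convergence in \eqref{eq:HS} completes the proof.
\end{proof}

\subsection{Counting the eigenforms}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
For $q=0,1$ consider the operator
\[
B_q=F_ke^{-\tau\Box/k}F_k=\big(F_ke^{-\tau\Box/2k}\big)\big(F_k^*e^{-\tau\Box/2k}\big)^*
\]
on $L^2(E^q)$. Both the flow and the heat operator commute with $\db$ on its domain. Hence $\db B_0=B_1\db$ on $\Dom\db$, and the range of $B_0$ lies in $\Dom\db$.

On $L^2(E^0)$ we have $F_k=f(\Xi/k)$, where $\Xi=-i\Lie_\xi$ is self-adjoint. Thus $B_0$ is self-adjoint and non-negative. By Proposition \ref{prop:HS}, both $B_q$ are of trace class, and
\[
\tr B_0=k^{n+1}(I_0(\tau,f)+o(1)),\qquad \|B_1\|_{\tr}\leq k^{n+1}(I_1(\tau,f)+o(1)).
\]

The operator $B_0$ preserves $\cH$ and equals $f(\Xi/k)^2$ there. Choose $f$ with no zeros on $[-1,1]$. Then the spectral subspace of $\Xi|_\cH$ for $[-k,k]$ has dimension $O(k^{n+1})$. This proves the first assertion. Let $\lambda_1,\lambda_2,\dots$ be the frequencies, and put $m_k=k^{-n-1}\sum_j\delta_{\lambda_j/k}$. We have also shown that
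\begin{equation}\label{eq:temp}
m_k([-R,R])\leq CR^{n+1}\qquad\text{for } R\geq1 \text{ and large } k.
\end{equation}

Now let $f$ be any band-limited function. Being self-adjoint, $B_0$ also preserves $\cH^\perp$. An eigenspace of $B_0|_{\cH^\perp}$ with eigenvalue $\mu>0$ lies in $\Dom\db$, and $\db$ maps it injectively to $\ker(B_1-\mu)$. The operator $B_1$ need not be normal. However, by Weyl's inequality \cite[Chapter 1]{Si}, the sum of the absolute values of its eigenvalues is at most its trace norm. So $\tr(B_0|_{\cH^\perp})\leq\|B_1\|_{\tr}$, that is,
\begin{equation}\label{eq:key}
\tr B_0-\|B_1\|_{\tr}\ \leq\ \sum_jf(\lambda_j/k)^2\ \leq\ \tr B_0 .
\end{equation}

As $\tau\to\infty$, $e_q(\tau,b)$ tends to $|b_1\cdots b_n|$ if exactly $q$ of the $b_j$ are negative, and to zero otherwise. For $\tau\geq1$ it is bounded by $C\prod(1+|b_j|)$. Hence
\[
I_q(\tau,f)\longrightarrow\int_\R f(\sigma)^2|\sigma|^nV_q(\sigma)\,d\sigma ,
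\]
where $V_q$ depends only on the sign of $\sigma$, and
\[
V_q(\sigma)=\frac{(-1)^q}{(2\pi)^{n+1}n!}\int_{M(q)}\theta\wedge(d\theta)^n\qquad\text{for }\sigma>0 .
\]
Let $k\to\infty$ and then $\tau\to\infty$ in \eqref{eq:key}. We find that all limit points of $\int f^2dm_k$ lie between $\int f^2|\sigma|^n(V_0-V_1)\,d\sigma$ and $\int f^2|\sigma|^nV_0\,d\sigma$.

Band-limited functions are dense among real Schwartz functions. By \eqref{eq:temp}, the last statement therefore holds for all real $f\in C_c^\infty(\R)$. Approximating the indicator function of $[0,1]$ from below and from above by $f^2$ proves the theorem.
\end{proof}

\section{Existence of torus actions}\label{sec:torus}

\subsection{Homogeneous meromorphic functions}

We call meromorphic functions on an irreducible complex space {\bf independent} if the wedge product of their differentials is not identically zero.

\begin{proposition}\label{prop:rank}
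Under either assumption of Theorem \ref{thm:torus}, there are independent functions $f_0,\dots,f_n$ on $Y$, each of them a ratio of eigenforms.
\end{proposition}

\begin{proof}
In case (a), Theorem \ref{thm:morse} gives $N(k)\geq ck^{n+1}$ for some $c>0$ and all large $k$. In case (b), write $dF_0\wedge\dots\wedge dF_n=\theta\wedge u_0$, with $u_0$ a section of $K$. This form is closed, which means that $\db u_0=0$. In both cases $\cH\neq0$, and we fix an eigenform $u_*$.

Let $r$ be the maximal number of independent functions among the ratios $u/u_*$ of eigenforms. Let $Y^\circ$ be the set where $u_*\neq0$ and the differentials of these ratios span a space of dimension $r$. It is open, dense and $\C$-invariant, so it meets $M$ in a dense open set. Near a point of $Y^\circ$ there are holomorphic coordinates in which all the ratios depend only on the first $r$ variables. We must show that $r=n+1$.

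\medskip
{\bf Case (a).} We use Siegel's argument based on the Schwarz lemma. Choose finitely many coordinate balls $D_i$ with centres $p_i\in Y^\circ$, such that the concentric balls $\frac13D_i$ cover $M$. We take each $D_i$ relatively compact in a chart contained in $M\times(-1,1)$.

Let $W_k$ be the span of the eigenforms with frequencies in $[0,k]$. For $u\in W_k$, let $S(u)$ be the maximum over $i$ of the supremum on $D_i$ of the coefficient of $u$. Eigenforms of different frequencies are orthogonal on each level set of $t$. By \eqref{eq:ext} and the mean value inequality,
\[
S(u)\leq C\|u\|_{L^2(M\times(-1,1))}\leq C'e^k\|u\|_{L^2(M)}\leq C''e^k\max_i\sup_{\frac13D_i}|u| .
\]
If $u$ vanishes to order $m$ at all the $p_i$, the last maximum is at most $3^{-m}S(u)$. For $m=k+O(1)$ this forces $u=0$. On $W_k$, such vanishing amounts to $O(m^r)$ linear conditions. Hence $N(k)=O(k^r)$, and $r=n+1$.

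\medskip
{\bf Case (b).} Suppose $r\leq n$, and work near a point of $M\cap Y^\circ$ where $u_0\neq0$. There is a nowhere vanishing holomorphic vector field which kills all the ratios $u/u_*$. Along $M$ it agrees, modulo $T^{0,1}Y$, with a complex vector field $V$ tangent to $M$ and not in $T^{0,1}M$.

Eigenforms span a dense subspace of $\cH$. Therefore $V(u/u_*)=0$, in the sense of distributions, for every $u\in\cH$. Taking $u=u_0$ and $u=F_ju_0$, we get $VF_j=0$ for all $j$. This is impossible, because the $dF_j$ span the annihilator of $T^{0,1}M$ where $u_0\neq0$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $E\subset Y$ be an irreducible $\C$-invariant closed analytic subset. Let $g_1,\dots,g_m$ be independent meromorphic functions of degree zero on $E$. Let $h_1,\dots,h_l$ be non-zero homogeneous meromorphic functions on $E$ whose degrees are linearly independent over $\Q$. Then $g_1,\dots,g_m,h_1,\dots,h_l$ are independent.
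\end{lemma}

\begin{proof}
Let $\Gamma\subset E\times(\PP^1)^{m+l}$ be the closure of the graph of $(g,h)$, and $\pi$ its projection to $(\PP^1)^{m+l}$. For each $c$, the set $\pi(\Gamma\cap\{t=c\})$ is compact. It is invariant under the rotations $h_j\mapsto e^{is\deg h_j}h_j$, $s\in\R$. By Kronecker's theorem it is invariant under the whole torus $(S^1)^l$ acting on the last $l$ coordinates. Hence so is $\pi(\Gamma)$.

Near a general point of $E$, the map $g$ is a holomorphic submersion, and the $h_j$ are holomorphic and non-zero. Choose there a real submanifold $\Sigma$ which $g$ maps diffeomorphically onto an open subset of a translate of $\R^m\subset\C^m$. Then
\[
S=\{(g(y),e^{i\vartheta_1}h_1(y),\dots,e^{i\vartheta_l}h_l(y))\ :\ y\in\Sigma,\ \vartheta\in\R^l\}
\]
is contained in $\pi(\Gamma)$. It is a real submanifold of dimension $m+l$ whose tangent spaces span $\C^{m+l}$ over $\C$.

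The image of an irreducible complex space under a holomorphic map of generic rank $r$ lies in a countable union of complex submanifolds of dimension $\leq r$. (Stratify, and use the constant rank theorem.) By Baire's theorem, one of these submanifolds contains an open piece of $S$. So $\pi$ has generic rank $m+l$.
\end{proof}

\subsection{Extension of meromorphic vector fields}

Fix $f_0,\dots,f_n$ as in Proposition \ref{prop:rank}, and let $\lambda=(\lambda_0,\dots,\lambda_n)$ be their degrees. Let $\gt\subset\R^{n+1}$ be the smallest rational subspace containing $\lambda$. For $\mu\in\gt$, define a meromorphic vector field $v_\mu$ on $Y$ by
\[
v_\mu f_j=i\mu_jf_j,\qquad j=0,\dots,n .
\]
These fields commute and are $\C$-invariant. The field $v_\lambda$ is $i\partial_w$, and its real flow is $\phi_s$.

\begin{proposition}\label{prop:hol}
For every $\mu\in\gt$, the field $v_\mu$ is holomorphic.
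\end{proposition}

\begin{proof}
Call a Laurent polynomial $\sum c_\alpha f^\alpha$ homogeneous if $\langle\lambda,\alpha\rangle$ is the same for all its terms. By the definition of $\gt$, the number $\langle\mu,\alpha\rangle$ is then also the same for all terms. Let $\cG$ be the group of quotients of non-zero homogeneous Laurent polynomials. Its elements are homogeneous meromorphic functions, and
\begin{equation}\label{eq:const}
d\log g\,(v_\mu)\ \text{ is constant for each } g\in\cG .
\end{equation}

Suppose that $E$ is an irreducible component of the polar divisor of $v_\mu$. It is $\C$-invariant, since $\C$ is connected. We shall find $g_0,\dots,g_n\in\cG$ such that the forms $d\log g_j$ are a frame of $\Omega^1_Y(\log E)$ at a general point of $E$. By \eqref{eq:const}, $v_\mu$ is then holomorphic at that point, which is a contradiction. The construction is modelled on Zariski's classical argument for divisorial valuations.

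For independent $g_0,\dots,g_n\in\cG$, let $\Delta\geq0$ be the order of vanishing along $E$ of
\[
\Omega=d\log g_0\wedge\dots\wedge d\log g_n ,
\]
considered as a section of $K_Y(E)$. Choose the $g_j$ so that $\Delta$ is minimal. We need to show that $\Delta=0$, so assume $\Delta>0$.

Replacing the $g_j$ by monomials in them, with a non-degenerate matrix of exponents, does not change $\Delta$. Call $g_j$ a unit if $\ord_Eg_j=0$. After such a replacement we may assume that at most one $g_j$ is not a unit, and that the non-zero degrees of the units are linearly independent over $\Q$.

The restrictions of the units to $E$ are not independent. If there are $n+1$ units, this holds because $\dim E=n$. Otherwise it holds because the residue of $\Omega$ along $E$ vanishes. By Lemma \ref{lem:indep}, already the units of degree zero, say $g_1,\dots,g_m$, have dependent restrictions to $E$.

These restrictions descend to the irreducible {\em compact} complex space $E/\Z\subset M\times\R/\Z$. On such a space, analytically dependent meromorphic functions are algebraically dependent (the theorem of Thimm, Siegel and Remmert, \cite{Re}). Take a non-zero polynomial $P$ of least degree with $P(g_1,\dots,g_m)|_E=0$. For some $j$, the function $\partial_jP(g_1,\dots,g_m)$ does not vanish identically on $E$.

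The function $g'=P(g_1,\dots,g_m)$ is non-zero on $Y$, lies in $\cG$, and has $\ord_Eg'>0$. Replacing $g_j$ by $g'$ multiplies $\Omega$ by
\[
g_j\,\partial_jP(g_1,\dots,g_m)/g' ,
\]
which has a pole along $E$. This contradicts the minimality of $\Delta$.
\end{proof}

\subsection{The closure of the flow}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The holomorphic fields $v_\mu$ are invariant under translations in $t$, and $M$ is compact. Hence they are complete. Their real flows define an action $\Psi$ of the vector group $\gt$ on $Y$ by biholomorphisms, with
\[
f_j\circ\Psi(\mu)=e^{i\mu_j}f_j,\qquad\Psi(s\lambda)=\phi_s .
\]
Its kernel $\Lambda$ is contained in $\gt\cap2\pi\Z^{n+1}$. We show that $\Lambda$ spans $\gt$.

The flow on $M$ preserves the finite measure $\theta\wedge i^{n^2}u_*\wedge\bar u_*$, which is positive on non-empty open sets. By the Poincar\'e recurrence theorem, recurrent points are dense. Choose a recurrent point $p\in M$ near which $\mathbf f=(f_0,\dots,f_n)$ is a biholomorphism onto an open subset of $(\C^*)^{n+1}$. Let $s_l\to\infty$ satisfy $\phi_{s_l}(p)\to p$.

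Then $e^{is_l\lambda}\to1$ in the torus $e^{i\gt}\subset(S^1)^{n+1}$. So there are $\mu^{(l)}\in\gt$ with $\mu^{(l)}\to0$ and $e^{i\mu^{(l)}}=e^{is_l\lambda}$. The automorphisms $\gamma_l=\Psi(s_l\lambda-\mu^{(l)})$ satisfy $\mathbf f\circ\gamma_l=\mathbf f$ and $\gamma_l(p)\to p$. As $\mathbf f$ is injective near $p$, for large $l$ the map $\gamma_l$ is the identity near $p$, and hence on $Y$.

Thus $s_l\lambda-\mu^{(l)}\in\Lambda$. Dividing by $s_l$ and passing to the limit, we see that $\lambda$ lies in the span of $\Lambda$. This span is rational, so it equals $\gt$.

Consequently $T=\gt/\Lambda$ is a compact torus. The image of $\R\lambda$ is dense in it, because $\lambda$ lies in no proper rational subspace of $\gt$. The flow preserves $M$, so $T$ preserves $M$ and acts on it by CR-automorphisms. An invariant metric is obtained by averaging. Rational elements of $\gt$ close to $\lambda$ generate transversal circle actions.
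\end{proof}

\section{Existence and uniqueness of the algebraic cone}

\subsection{Uniqueness of the cone}\label{sub:unique}

Steps 2 and 3 of the next proof follow the argument given in \cite[Section 4]{OV2} for Sasakian manifolds.

\begin{proposition}\label{prop:unique}
Assume that the Levi form of $M$ is non-degenerate at some point. Let $\xi,\xi'$ be transversal CR-holomorphic vector fields whose flows are dense in compact tori.
\begin{description}
\item[(i)] After applying a CR-automorphism to $\xi'$, both fields lie in the Lie algebra of one compact torus $T$ of CR-automorphisms.
\item[(ii)] For two transversal fields $\xi,\xi'\in\Lie T$, there is a $T$-equivariant biholomorphism $\cac(M,\xi')\to\cac(M,\xi)$ equal to the identity on $M$.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that the Lie algebra $\mathfrak g$ of CR-holomorphic vector fields on $M$ is finite-dimensional. Fix a transversal circle action, and use coordinates adapted to it. Let $U$ be a connected component of the set where the Levi form is non-degenerate. It is $S^1$-invariant. The CR-holomorphic vector fields on $U$ form a finite-dimensional space, by the Cartan--Tanaka--Chern--Moser theory \cite{CM}. It suffices to prove that restriction to $U$ is injective.

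Let $V\in\mathfrak g$ vanish on $U$. Its Fourier components $V_m$ also vanish on $U$. The functions $V_mz_j$ and $V_mw$ are CR-holomorphic of weight $m$, so each has the form $h(z)e^{mw}$ with $h$ holomorphic. They all vanish at a point exactly when $V_m\in T^{0,1}M$ there. By analytic continuation, $V_m\in T^{0,1}M$ everywhere. Hence $V\in T^{0,1}M$, and $V=0$ because it is real.

\medskip
{\bf Step 2.} By Palais's theorem \cite{Pa}, $\mathfrak g$ integrates to an effective action of a connected Lie group $G$. The two given tori are compact subgroups of $G$. Maximal compact tori in a connected Lie group are conjugate \cite[Chapter XV]{Ho}. This proves (i).

\medskip
{\bf Step 3.} Changing the sign of $\xi'$ if necessary, assume $\theta(\xi')>0$. The torus $T$ acts holomorphically on $\cac(M,\xi)$ through its action on $M$. The real holomorphic field $\eta=-J\xi'$ is invariant under $T$ and under translations in $t$. It is complete, and $dt(\eta)=\theta(\xi')$ is bounded below by a positive constant. Therefore
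\begin{equation}\label{eq:Phi}
\Phi:\cac(M,\xi')\longrightarrow\cac(M,\xi),\qquad \Phi(x,t')=\exp(t'\eta)(x,0),
\end{equation}
is a $T$-equivariant diffeomorphism. It is complex linear on $H$, and it sends $\partial_{t'}$ to $\eta$ and $\xi'$ to $J\eta$. So it is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are immediate. Let $\xi$ be any transversal CR-holomorphic field, with the sign chosen so that $d\theta|_H\geq0$. Then $M(1)$ is empty and $M(0)$ is not. Theorem \ref{thm:torus}(a) shows that the flow of $\xi$ is dense in a torus, and gives (ii). Proposition \ref{prop:unique} shows that the cone is independent of $\xi$.

Assume (ii), and take $X$ and $L$ as in Subsection \ref{sub:circle}, with $d\theta\geq0$. By \cite[Theorem 2.6]{HL}, on a compact connected pseudoconvex CR-manifold with a transversal CR circle action and a strictly pseudoconvex point, the dimension of the space of CR-holomorphic functions of weight $m$ grows like $m^n$. This says that $L$ is big. Hence $X$ is Moishezon, and (iii) holds.
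\end{proof}

\subsection{Embeddings into algebraic cones}\label{sub:embed}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
An open algebraic cone is a submanifold of some $\C^N$, so (ii) implies (i).

\medskip
{\bf Step 1: (i) implies (ii).} By Theorem \ref{thm:torus}(b), the flow of $\xi$ is dense in a torus $T$. Take a generator $\xi_0\in\Lie T$ of a transversal circle action, and let $X$, $L$ and $Y_0=\cac(M,\xi_0)$ be as in Subsection \ref{sub:circle}.

The Fourier series of the embedding converges in $C^\infty$. So finitely many non-constant CR-holomorphic functions of pure weight define an immersion of $M$. They extend to homogeneous holomorphic functions on $Y_0$, which define a map $F:Y_0\to\C^{N'}$. The kernel of $dF$ at a point of $M$ is a complex subspace meeting the real hyperplane $TM$ trivially, so it is zero. By homogeneity, $F$ is an immersion everywhere.

Holomorphic functions of degree zero on $Y_0$ are constant. Suppose that $F$ has components of degrees of both signs. Then a monomial in two of them is a non-zero constant, so one component $F_1$ has no zeros. Every other component then has a power proportional to a power of $F_1$. This is impossible for an immersion of a manifold of dimension $n+1\geq2$.

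Changing the sign of $\xi_0$ if necessary, we may assume that all degrees are positive. As $F$ is an immersion, it is non-constant on $\C^*$-orbits, and so has no zeros. It induces a map from $X$ to a weighted projective space, with discrete and hence finite fibres. A power of $L$ is the pullback of an ample bundle under this finite map. Hence $L$ is ample, and $Y_0$ is an open algebraic cone.

\medskip
{\bf Step 2: uniqueness.} Let $M\subset\cac$ be as in (ii), and let $\xi'$ generate the circle action. The map $(x,t)\mapsto e^t\cdot x$ is a local biholomorphism $\cac(M,\xi')\to\cac$. Hence $M\to\cac/\R^{>0}$ is a finite covering. Each of its fibres lies on one orbit of $\R^{>0}$, and taking the outermost point gives a continuous section. Since $M$ is connected, the covering is trivial. So $\cac=\cac(M,\xi')$.

The corresponding line bundle is ample, so its degree is non-zero and the Levi form is non-degenerate somewhere. By Proposition \ref{prop:unique}, any two such cones are related by a biholomorphism preserving $M$, which is equivariant for a torus containing both circles.

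On each cone, the regular functions are the finite sums of homogeneous holomorphic functions, and each degree contributes a finite-dimensional space. They are therefore exactly the holomorphic functions which lie in a finite-dimensional representation of this torus. So the biholomorphism is algebraic.

\medskip
{\bf Step 3: the pseudoconvex case.} Choose the sign of $\xi$ so that $d\theta|_H\geq0$. Either of (i) and (iii) implies that $M$ has a strictly pseudoconvex point: for (i) by Step 1, and for (iii) by taking $Z=M$. So Theorem \ref{thm:main} applies. Let $T$ be the closure of the flow, and take $\xi_0,X,L$ as above with $\theta(\xi_0)>0$. Then $X$ is Moishezon and $L$ is semi-positive. In particular, $L^*$ is not ample. By Step 1, (i) is equivalent to the ampleness of $L$.

A subvariety $Z$ of $(M,\xi)$ is closed and invariant under the flow, hence $T$-invariant. The analytic set $Z\times\R$ is then invariant under the flows of $J\Lie T$. So the biholomorphism \eqref{eq:Phi} identifies it with $Z\times\R\subset\cac(M,\xi_0)$. The same argument applies to $T$-invariant subvarieties of $(M,\xi_0)$. Thus the subvarieties of $(M,\xi)$ correspond to the $T$-invariant irreducible analytic subsets $W\subset X$.

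The curvature of $L$ is semi-positive and is a positive multiple of the Levi form. So (iii) says that
\begin{equation}\label{eq:NM}
L^{\dim W}\cdot W>0
\end{equation}
for all $T$-invariant irreducible $W$ of positive dimension. This certainly holds if $L$ is ample.

Conversely, assume (iii). On an irreducible Moishezon space, a nef line bundle is big if and only if its top self-intersection is positive, as one sees on a projective resolution. Let $V\subset X$ be any irreducible analytic subset of positive dimension. Let $W\supset V$ be an irreducible $T$-invariant analytic subset of least dimension. Then $L|_W$ is big.

The sections of a high power of $L$ on the normalization of $W$ define an immersion at a general smooth point of $W$. Let $W'$ be the Zariski closure of the set of points of $W$ which are singular, or at which they do not define an immersion. This is a proper analytic subset of $W$. It is $T$-invariant, and so are its components, since $T$ is connected. By the choice of $W$, we have $V\not\subset W'$. Hence $L|_V$ is big, and \eqref{eq:NM} holds for $V$ as well.

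By the Nakai--Moishezon criterion, a line bundle on a Moishezon space which satisfies \eqref{eq:NM} on all irreducible subsets of positive dimension is ample (see \cite[Theorem 3.11]{Ko}). This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:type}]
Let $Z$ be a Levi-degenerate subvariety. Consider the open subset of its regular part where $d\theta|_Z$ has maximal rank. There, $H\cap\ker(d\theta|_Z)$ is a non-zero complex subbundle of $H$. It is integrable: the kernel of a closed form of constant rank is integrable, and $\theta([u,v])=-d\theta(u,v)=0$ for its sections $u,v$. Its leaves are complex submanifolds of $M$, contrary to the assumption. So Theorem \ref{thm:embed} applies.

Embed the algebraic cone into $\C^N\setminus\{0\}$ by functions of positive degrees. Its intersection with the unit sphere is a strictly pseudoconvex hypersurface $\{t+\chi=0\}$, where $\chi\in C^\infty(M)$ is $S^1$-invariant. Consider the hypersurfaces $\{t+\epsilon\chi=0\}$, $0<\epsilon\leq1$. Their Levi forms, viewed as curvature forms on $X$, depend affinely on $\epsilon$, so they are positive. These hypersurfaces carry a transversal circle action, hence are Sasakian. They converge to $M$ as $\epsilon\to0$.
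\end{proof}

\section{Degenerate and indefinite Levi forms}\label{sec:examples}

The four examples below prove Theorem \ref{thm:sharp}. We use a theorem of Conner and Raymond \cite{CR}: an orbit of a non-trivial circle action on a closed aspherical manifold represents a central element of infinite order in the fundamental group.

\subsection{Pseudoconvex examples}

\begin{example}
Let $M=S^{2n-1}\times\PP^1$, with the product CR-structure. Its Levi form is semi-positive of rank $n-1$. The flow $(x,z)\mapsto(e^{is}x,e^sz)$ is transversal and CR-holomorphic, and its derivatives are unbounded. This proves Theorem \ref{thm:sharp}(i).
\end{example}

\begin{example}
This is a variant of the construction of Oeljeklaus and Toma \cite{OT}. Let $n\geq2$ and $d=n-2$. Take a number field with $d$ real embeddings $\sigma_j$ and two conjugate pairs of complex embeddings, represented by $\tau_1,\tau_2$. Let $\mathcal O$ be its ring of integers. Let $U$ be a torsion-free group of units, of finite index, on which all $\sigma_j$ are positive. By Dirichlet's theorem,
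\[
u\mapsto(\log\sigma_1u,\dots,\log\sigma_du,\log|\tau_1u|)
\]
embeds $U$ as a lattice in $\R^{d+1}$.

Denote the upper half-plane by $\mathbb H$. The group $\Gamma=\mathcal O\rtimes U$ acts on $\mathbb H^d\times\C^2\times\R$ by
\[
(a,u)\cdot(z_j,\zeta_l,s)=(\sigma_j(u)z_j+\sigma_j(a),\ \tau_l(u)\zeta_l+\tau_l(a),\ s+\log|\tau_1u|).
\]
The quotient $M$ is a torus bundle over a torus, of dimension $2n+1$. For $0\leq r\leq d$, the form
\[
\theta=ds+\sum_{j\leq r}\frac{dx_j}{y_j},\qquad z_j=x_j+iy_j,
\]
descends to $M$, and $d\theta$ is a semi-positive $(1,1)$-form of rank $r$. Lift the complex structure of $\mathbb H^d\times\C^2$ to $\ker\theta$. This gives a pseudoconvex CR-structure, with $\partial_s$ as a transversal CR-holomorphic field.

A central element of $\Gamma$ commutes with $\mathcal O$, so it has $u=1$. It commutes with $U\neq\{1\}$, so it has $a=0$. Since $M$ is aspherical, it has no non-trivial circle action at all.
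\end{example}

\begin{example}
Let $G$ be the simply connected nilpotent Lie group with left-invariant forms $e^1,\dots,e^5$ satisfying
\[
de^1=de^2=0,\quad de^3=e^1\wedge e^2,\quad de^4=e^1\wedge e^3,\quad de^5=e^2\wedge e^3 .
\]
Let $\Gamma\subset G$ be a lattice and $M=\Gamma\backslash G$. Put $\theta=e^3$, $\alpha=e^1+ie^2$ and $\gamma=e^4+ie^5$. Then
\[
d\alpha=0,\qquad d\gamma=\alpha\wedge\theta,\qquad d\theta=\tfrac i2\,\alpha\wedge\bar\alpha .
\]
So the common kernel of $\theta,\alpha,\gamma$ is the bundle $T^{0,1}M$ of a pseudoconvex CR-structure, with $n=2$ and Levi form of rank one. The dual field $\xi=e_3$ is transversal. It is CR-holomorphic, because $\Lie_\xi\theta=\Lie_\xi\alpha=0$ and $\Lie_\xi\gamma=-\alpha$.

The kernel of the Levi form is spanned by $e_4,e_5$, which span the centre of $\Lie G$. Its leaves are the fibres of the projection from $M$ to a 3-dimensional Heisenberg nilmanifold $M'$.

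A transversal CR-holomorphic circle action would preserve these leaves, and induce a non-trivial action on $M'$. The class of an orbit would then have non-trivial image in $\pi_1(M')$. But this class lies in the centre of $\Gamma$. The centre of $\Gamma$ is contained in the centre of $G$, and so maps trivially to $\pi_1(M')$. This contradiction completes the proof of Theorem \ref{thm:sharp}(ii).
\end{example}

\subsection{An example which is not pseudoconvex}

\begin{example}
McMullen \cite{Mc} constructed an automorphism $\sigma$ of a K3 surface $S$ which acts on $H^2(S)$ with infinite order and has a Siegel disk. The latter means that $\sigma$ is a unitary rotation in suitable coordinates near a fixed point.

For $n\geq2$, let $X=S\times\PP^{n-2}$, with $\sigma$ acting on the first factor. Cutting off $|z|^2$ radially in the linearizing chart, we get a $\sigma$-invariant function $\rho\in C^\infty(X)$ which is strictly plurisubharmonic somewhere. Let $M$ be the quotient of $X\times\R$ by $(x,s)\mapsto(\sigma x,s+1)$. Formula \eqref{eq:BRT} defines a CR-structure on $M$. It has strictly pseudoconvex points, and $\partial_s$ is transversal and CR-holomorphic.

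Suppose that $S^1$ acts on $M$ without fixed points. The action lifts to a flow on the universal cover $X\times\R$. After one period, this flow gives a deck transformation isotopic to the identity. Since $\sigma$ has infinite order on cohomology, this deck transformation is trivial.

So $S^1$ acts on $X\times\R$, without fixed points and with finitely many isotropy groups. For such an action on a manifold with finite-dimensional cohomology, the Euler characteristic vanishes \cite[Chapter III]{Br}. But $\chi(X)=24(n-1)$. This proves Theorem \ref{thm:sharp}(iii).
\end{example}

{\small
\begin{thebibliography}{HHL}

\bibitem[At]{At} M. F. Atiyah, {\em Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem[BRT]{BRT} M. S. Baouendi, L. P. Rothschild, F. Treves, {\em CR structures with group action and extendability of CR functions}, Invent. Math. 82 (1985), 359--396.

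\bibitem[Bi]{Bi} J.-M. Bismut, {\em Demailly's asymptotic Morse inequalities: a heat equation proof}, J. Funct. Anal. 72 (1987), 263--278.

\bibitem[BGS]{BGS} C. P. Boyer, K. Galicki, S. R. Simanca, {\em Canonical Sasakian metrics}, Comm. Math. Phys. 279 (2008), 705--733.

\bibitem[Br]{Br} G. E. Bredon, {\em Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CM]{CM} S. S. Chern, J. K. Moser, {\em Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem[Ch]{Ch} P. R. Chernoff, {\em Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem[CR]{CR} P. E. Conner, F. Raymond, {\em Actions of compact Lie groups on aspherical manifolds}, in: Topology of Manifolds, Markham, 1970, 227--264.

\bibitem[De]{De} J.-P. Demailly, {\em Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

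\bibitem[HHL]{HHL} H. Herrmann, C.-Y. Hsiao, X. Li, {\em Szeg\H{o} kernels and equivariant embedding theorems for CR manifolds}, arXiv:1710.04910.

\bibitem[Ho]{Ho} G. Hochschild, {\em The structure of Lie groups}, Holden-Day, 1965.

\bibitem[HL]{HL} C.-Y. Hsiao, X. Li, {\em Morse inequalities for Fourier components of Kohn--Rossi cohomology of CR manifolds with $S^1$-action}, arXiv:1506.06459.

\bibitem[HZ]{HZ} C.-Y. Hsiao, W. Zhu, {\em Heat kernel asymptotics for Kohn Laplacians on CR manifolds}, arXiv:2106.09268.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.

\bibitem[MM]{MM} X. Ma, G. Marinescu, {\em Holomorphic Morse inequalities and Bergman kernels}, Progress in Math. 254, Birkh\"auser, 2007.

\bibitem[MY]{MY} G. Marinescu, N. Yeganefar, {\em Embeddability of some strongly pseudoconvex CR manifolds}, arXiv:math/0403044.

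\bibitem[Mc]{Mc} C. T. McMullen, {\em Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002), 201--233.

\bibitem[OT]{OT} K. Oeljeklaus, M. Toma, {\em Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky, {\em Sasakian structures on CR-manifolds}, Geom. Dedicata 125 (2007), 159--173.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, {\em Sasakian structures on non-compact CR manifolds}, arXiv:2612.00119.

\bibitem[Pa]{Pa} R. S. Palais, {\em A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22, 1957.

\bibitem[Re]{Re} R. Remmert, {\em Meromorphe Funktionen in kompakten komplexen R\"aumen}, Math. Ann. 132 (1956), 277--288.

\bibitem[Si]{Si} B. Simon, {\em Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

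\bibitem[Siu]{Siu} Y.-T. Siu, {\em A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds}, J. Differential Geom. 19 (1984), 431--452.

\end{thebibliography}
}

\end{document}
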